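\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\sirr}{stab.irr}
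\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\title[The degree of irrationality of generic Jacobians and Pryms]{Non-split nodes and the degree of irrationality of generic Jacobians and Pryms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moretti and Rojas used Picard bundles to map any genus $g$ Jacobian to $\bP^g$ with degree $2^g$. Their construction works in families of pointed curves, and we prove that it is optimal among all constructions that do: over the function field of $\cM_{g,1}$, the Jacobian of the generic curve has degree of irrationality exactly $2^g$. This holds in every characteristic, and also for the stable degree of irrationality. We obtain the same value for the generic hyperelliptic Jacobian, and exponential lower bounds for generic Prym varieties and for explicit Jacobians over $\bQ(t)$.
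\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$ over an infinite field $K$, with a rational point $p_0$. The line bundle $\omega_C((g+1)p_0)$ embeds $C$ in $\bP^{2g-1}$, and a general $\bP^g\subset\bP^{2g-1}$ meets the span of $g$ general points of $C$ in a single point. Since the symmetric product $C^{(g)}$ is birational to the Jacobian $JC$, this defines a rational map $JC\dashrightarrow\bP^g$. Through a study of twisted Picard bundles, Moretti and Rojas \cite{MR} showed that for complex curves this map has degree $2^g$. The map is defined over $K$, so it can be written down for all the curves of a pointed family at once.

In this paper we show that no construction with this last property can do better. For a variety $X$ over $K$, let $\irr(X)$ be the least degree of a dominant rational map $X\dashrightarrow\bP^{\dim X}$ \emph{defined over $K$}, and put $\sirr(X):=\min_r\irr(X\times\bP^r)$. Our main result is the following:

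\begin{thmIntr}\label{thmA}
Let $k$ be any field, let $g\ge2$ and $n\ge1$, and let $C$ be the generic curve over the function field $K=k(\cM_{g,n})$. Then
\[
\irr(JC)=\sirr(JC)=2^g .
\]
Moreover, $\sirr(JC_L)\ge 2^g/[L:K]$ for every finite extension $L/K$.
\end{thmIntr}

For $k=\bC$, this says that a rational map from the universal Jacobian over $\cM_{g,n}$ to $\bP^g$ which is dominant on the general fiber has degree at least $2^g$ on that fiber. A base change of subexponential degree does not change the exponential rate.

The \emph{degree of irrationality} $\irr(X)$ is hard to bound from below (see \cite{CM} for a survey), and the lower bounds in the literature for complex abelian varieties are linear in the dimension $g$. One has $\irr\ge g+1$ by Alzati and Pirola \cite{AP}, and $\irr\ge(3g+1)/2$ for very general abelian varieties with $g\ge3$ by Colombo, Martin, Naranjo and Pirola \cite{CMNP}. The case of abelian surfaces was recently completed by Huang, Jiang and Yang \cite{HJY}. Over non-closed fields the invariant has been studied by Logan, V\'arilly-Alvarado and Zureick-Brown \cite{LVZ}. There a large degree of irrationality can be forced by a lack of points of small degree, but this obstruction says nothing about a variety with a rational point, such as $JC$.

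The proof of Theorem \ref{thmA} rests on a curve over a field of Laurent series whose reduction is a rational curve with $g$ nodes, the $2g$ branches being permuted by Galois through the full group $\{\pm1\}\wr S_g$. A point of the Jacobian then has a position in a cube $[0,1]^g$, with one coordinate for each node. We cut the cube along the wall where the median coordinate equals $\frac12$, and prove that a point lying over this wall has degree at least $2^g$. Hence, when fewer than $2^g$ points move in a family parametrized by $\bP^1$, none of them can cross the wall. A computation with quaternion algebras shows that all closed points of degree $<2^g$ lie on one side, whereas a suitable field extension creates a rational point on the other side and leaves the wall intact. This excludes maps to $\bP^g$ of degree $<2^g$, because any two fibers of such a map are joined by a line.

Several ingredients are borrowed. Fibers of maps to projective space are treated as equivalent zero-cycles in \cite{Voi18,CMNP}; we replace rational equivalence by $R$-equivalence on a Hilbert scheme, which keeps track of the degree. The passage from the generic curve to a special one follows the specialization method of Voisin and Colliot-Th\'el\`ene--Pirutka \cite{Voi15,CTP}, in its version for $R$-equivalence \cite{CT}; a different specialization argument for degrees of irrationality appears in \cite{CS}. The cube is a quotient of the tropical Jacobian \cite{BR}, and degrees of points are read off from a special fiber as in \cite{CV}.

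Our special curve is hyperelliptic, so the same proof shows that the classical map $C^{(g)}\to(\bP^1)^{(g)}$ of a hyperelliptic curve is optimal in families. A variant needs only one parameter:

\begin{thmIntr}\label{thmB}
Let $k$ be a field and let $g\ge2$.
\begin{enumerate}
\item\label{B1} If $\operatorname{char}k\ne2$, the curve $C\colon y^2=x^{2g+1}+c_1x^{2g}+\dots+c_{2g+1}$ over $k(c_1,\dots,c_{2g+1})$ satisfies $\irr(JC)=\sirr(JC)=2^g$.
\item\label{B2} Let $Q\in k[x]$ be monic of degree $g$, such that $Q(z^2+z)$ is separable with Galois group of order $2^gg!$. Then the curve $C\colon y^2+Qy=xQ^2+t^2$ over $k(t)$ satisfies $\sirr(JC)\ge2^{\lfloor g/2\rfloor}$.
\end{enumerate}
\end{thmIntr}

Polynomials as in \eqref{B2} exist over $k=\bQ$, by Hilbert's irreducibility theorem. In the final section we turn to Prym varieties, for which \cite{MR} gives the upper bound $2^{2g-3}$ over $\bC$. Here too, a construction that works in families must have exponential degree:

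\begin{thmIntr}\label{thmC}
Let $g\ge3$, and let $K$ be the function field of the complex moduli space of connected \'etale double covers $\widetilde C\to C$ of genus $g$ curves, with a marked point on $\widetilde C$. Then the Prym variety $P$ of the generic cover over $K$ satisfies $\sirr(P)\ge2^{g-1}$.
\end{thmIntr}

We stress that these are statements over the field of definition. We do not determine $\irr(JC)$ for a very general complex curve, which amounts to allowing extensions $L/K$ of arbitrary degree in Theorem \ref{thmA}, and we prove no new lower bound for it. The two problems are really different: for $g=2$, the choice of a $3$-torsion point leads to a map of degree $3$ \cite{HJY}. It would be very interesting to know whether base change can lower the exponential rate.

\section{Preliminaries}

Varieties are assumed to be geometrically integral.

\subsection{Rational maps and $R$-equivalence}
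Let $Y$ be a projective scheme over a field $F$. Recall that \emph{$R$-equivalence} is the equivalence relation on $Y(F)$ generated by $h(0)\sim h(\infty)$, where $h$ runs over the $F$-morphisms $\bP^1\to Y$. We will use the following standard fact (see the introduction of \cite{Kol}, or \cite[Th\'eor\`eme 6.1]{CT}): for a projective scheme over an excellent discrete valuation ring, $R$-equivalent rational points of the generic fiber have $R$-equivalent specializations.

\begin{defn}\label{def:rho}
Let $X$ be a smooth projective variety over a field $K$, and let $\Gamma_0\subset X\times\bP^m$ be a finite $K$-subscheme of degree $d$. Given an extension $F/K$ and a point $p\in X(F)$, we say that $\Gamma_0$ \emph{reaches} $p$ if $(\Gamma_0)_F$ is $R$-equivalent, in $\Hilb^d(X\times\bP^m)(F)$, to a subscheme meeting $\{p\}\times\bP^m$. We denote by $\rho(X)$ the infimum of the degrees of those $\Gamma_0$ (with $m$ arbitrary) that reach every point of $X$ over every extension of $K$.
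\end{defn}

Clearly $\rho$, $\irr$ and $\sirr$ do not increase under extension of the ground field. The invariant $\rho$ is useful because a bound for it on one fiber of a family constrains the generic fiber:

\begin{prop}\label{prop:spec}
Let $\cO$ be an excellent regular local ring (possibly a field) with infinite fraction field $K$. Let $\cX\to\Spec\cO$ be a smooth projective family of varieties, with generic fiber $X$ and closed fiber $X_0$. Then for every finite extension $L/K$,
\[
\rho(X_0)\le[L:K]\cdot\sirr(X_L).
\]
\end{prop}

\begin{proof}
Let $(X\times\bP^r)_L\dashrightarrow\bA^N_L$ be dominant of degree $e$, and put $d:=e\,[L:K]$. Choose dense affine open subsets $V\subset(X\times\bP^r)_L$ and $U\subset\bA^N_L$ such that $V\to U$ is finite and flat. The Weil restriction $U'$ of $U$ to $K$ is an open subset of an affine space over $K$, and $U'(F)=U(F\otimes_KL)$ for every extension $F/K$. Using the tautological map $U'_L\to U$, we form
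\[
Z:=V\times_UU'_L .
\]
This scheme is finite and flat of degree $d$ over $U'$, and it maps to $X$. Choosing an immersion of $Z$ in some $\bP^m_K$ makes it a closed subscheme of $U'\times X\times\bP^m$, and so gives a morphism $h\colon U'\to\Hilb^d(X\times\bP^m)$.

Now let $F=K(X)$, so that $F\otimes_KL=L(X)$, and let $\eta\in X(F)$ be the generic point. Pick $w\in\bP^r(L)$ such that $X_L\times\{w\}$ meets $V$. The image of $(\eta,w)\in V(L(X))$ in $U$ is a point $u\in U'(F)$, and $h(u)$ meets $\{\eta\}\times\bP^m$ by construction. In particular $U'$ is non-empty, so it has a $K$-point $u_0$. Restricting $h$ to a line through $u_0$ and $u$, we see that $\Gamma_0:=h(u_0)$ reaches $\eta$.

Next, the pairs $(p,\Gamma)$ such that $\Gamma$ meets $\{p\}\times\bP^m$ form a closed subset of $\cX\times_\cO\Hilb^d(\cX\times\bP^m/\cO)$, namely the image of the universal subscheme. Since $R$-equivalence specializes, we obtain:
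\begin{itemize}
\item[$(*)$] over an $\cO$-algebra which is an excellent discrete valuation ring, if $\Gamma_0$ reaches $p$ on the generic fiber, then the specialization of $\Gamma_0$ reaches the specialization of $p$.
\end{itemize}
Suppose that $\cO$ is itself a discrete valuation ring. Then $\Gamma_0$ specializes to a subscheme of $X_0\times\bP^m$ defined over the residue field $\kappa$. This subscheme reaches the generic point of $X_0$, by $(*)$ applied to the local ring of $\cX$ at that point. For arbitrary $\cO$, a regular system of parameters gives a chain of discrete valuation rings leading from $K$ to $\kappa$. By induction we again find a $\kappa$-subscheme $\overline\Gamma_0\subset X_0\times\bP^m$ of degree $d$ that reaches the generic point of $X_0$.

Finally, let $\xi$ be any point of the scheme $X_0$. The regular local ring $\cO_{X_0,\xi}$ gives a chain of discrete valuation rings containing $\kappa$ and leading from $\kappa(X_0)$ to $\kappa(\xi)$. By $(*)$, $\overline\Gamma_0$ reaches $\xi\in X_0(\kappa(\xi))$. Every field-valued point of $X_0$ comes from some $\xi$ by extension of scalars, so $\rho(X_0)\le d$.
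\end{proof}

\subsection{Berkovich spaces}\label{sec:berk}
For a projective scheme $X$ over a complete non-archimedean field $F$, we write $X^\an$ for its analytification and $\cH(x)$ for the completed residue field of $x\in X^\an$. We only need the following facts from \cite{Ber90,Ber93}.
\begin{enumerate}
\item[(a)] $X^\an$ is compact Hausdorff. Surjective morphisms and finite extensions of $F$ induce continuous surjections.
\item[(b)] If $Z\to Y$ is finite and flat of degree $d$, then $Z^\an\to Y^\an$ is open \cite[Proposition 3.2.7]{Ber93} and closed, and $[\cH(z):\cH(y)]\le d$ whenever $z$ lies over $y$.
\item[(c)] The Gauss points of radius $r\in(0,\infty)$ centered at $0$, together with $0$ and $\infty$, form a segment $\Sigma\subset(\bP^1_F)^\an$. For $y\in\Sigma$, the residue field of the valued field $\cH(y)$ is a purely transcendental (possibly trivial) extension of the residue field of $F$.
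\end{enumerate}

\subsection{The maps of Moretti and Rojas}
We check that the upper bound of \cite{MR} is valid over the ground field.

\begin{prop}[Moretti--Rojas]\label{prop:upper}
Let $C$ be a smooth projective curve of genus $g\ge2$ over an infinite field $K$, with a rational point $p_0$. Then $\irr(JC)\le2^g$.
\end{prop}

\begin{proof}
The line bundle $\omega_C((g+1)p_0)$ has degree $3g-1$. Hence it embeds $C$ in $\bP^{2g-1}$, and every $D\in C^{(g)}$ spans a $(g-1)$-plane $\langle D\rangle$. These planes form a projective bundle $B\to C^{(g)}$ with a morphism $\sigma\colon B\to\bP^{2g-1}$. Over $\bC$, the fibers of $\sigma$ are the zero loci of the sections of a globally generated bundle with top Chern class $2^g$ \cite[Sections 3 and 4]{MR}, so $\deg\sigma=2^g$. The intersection number $(\sigma^*\cO(1))^{2g-1}$ is constant in families and pointed curves lift to characteristic zero, so $\deg\sigma=2^g$ over any field.

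Let $Y\subset\bP^{2g-1}$ be a dense open subset over which $\sigma$ is finite and flat. Consider the pairs $(\Lambda,D)$, where $\Lambda$ is a $g$-plane, such that $\Lambda\cap\langle D\rangle$ is a single point and this point lies in $Y$. They form a non-empty open set. Since $K$ is infinite, some such pair has $\Lambda$ defined over $K$. Then a dense open subset of $C^{(g)}$ is identified with an open subscheme of $\sigma^{-1}(\Lambda\cap Y)$, which is finite and flat of degree $2^g$ over $\Lambda\cap Y$. This gives a dominant map $C^{(g)}\dashrightarrow\Lambda$ of degree at most $2^g$.
\end{proof}

\section{Jacobians of curves with non-split nodes}\label{sec:nodes}

Throughout this section $\kappa$ is a field, $Q\in\kappa[x]$ is monic of degree $g\ge2$ with $Q(z^2+z)$ separable, and $U\in\kappa[x]$ has degree $<g$ and is prime to $Q$. Let $a_1,\dots,a_g$ be the roots of $Q$, put $u_i:=U(a_i)\neq0$, and let $z_i$ and $-1-z_i$ be the two (distinct) roots of $z^2+z=a_i$.

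We work over $E:=\kappa(\!(t)\!)$, with the valuation $v(t)=1$; complete extensions of $E$ always carry a real valuation extending $v$. The Galois group of $M:=E(z_1,\dots,z_g)$ over $E$ is a subgroup of
\[
W:=\{\pm1\}^g\rtimes S_g ,
\]
where $S_g$ permutes the indices and the $i$-th sign exchanges $z_i$ with $-1-z_i$. Consider the curve
\begin{equation}\label{eq:curve}
C\colon\quad y^2+Q(x)\,y=x\,Q(x)^2+t^2\,U(x),
\end{equation}
completed in the usual way by one smooth rational point $\infty$. Its reduction modulo $t$ is parametrized by $x=z^2+z$, $y=zQ(x)$, and is smooth away from the $g$ points $(a_i,0)$.

Let $\tilde z_i\in\kappa(z_i)[\![x-a_i]\!]$ be the solution of $\tilde z_i^2+\tilde z_i=x$ with constant term $z_i$, and put
\[
\zeta_i:=y-\tilde z_i\,Q(x),\qquad\zeta_i':=y+(1+\tilde z_i)\,Q(x).
\]
These are formal coordinates of the plane at $(a_i,0)$, and on $C$ they satisfy
\begin{equation}\label{eq:zeta}
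\zeta_i\zeta_i'=t^2\,U(x),\qquad\zeta_i'-\zeta_i=(1+2\tilde z_i)\,Q(x).
\end{equation}
The first equation shows that the reduction has a node at $(a_i,0)$ and that $C$ is smooth. Thus $C$ is a hyperelliptic curve of genus $g$ over $E$; let $J$ be its Jacobian.

\subsection{Positions of points}
Let $\Omega$ be a complete algebraically closed extension of $M$, and let $B_i\subset C(\Omega)$ be the set where $v(x-a_i)>0$. On $B_i$ the series $\zeta_i,\zeta_i'$ converge and have positive valuations, whose sum is $2$. We define
\[
\theta_i\colon C(\Omega)\longrightarrow\bR/2\bZ,\qquad
\theta_i(p):=\begin{cases}v(\zeta_i(p))&\text{if }p\in B_i,\\ 0&\text{otherwise.}\end{cases}
\]
Write $\|\cdot\|\colon\bR/2\bZ\to[0,1]$ for the distance to $0$. By \eqref{eq:zeta} we have $v(\zeta_i'-\zeta_i)=v(x-a_i)$ on $B_i$, and therefore
\begin{equation}\label{eq:norm}
\|\theta_i\|=\min\bigl\{\max\{v(x-a_i),0\},\,1\bigr\}.
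\end{equation}
The same formulas define $\theta_i$ on $C_M^\an$, where it is continuous. This is clear on the open set $v(x-a_i)>0$, and at the remaining points it follows from \eqref{eq:norm}.

The hyperelliptic involution $\iota(x,y)=(x,-y-Q(x))$ satisfies $\zeta_i\circ\iota=-\zeta_i'$, so $\theta_i\circ\iota=-\theta_i$. Given $\alpha\in J(\Omega)$, write $\alpha=[p_1+\dots+p_g-g\infty]$ and set
\[
\delta_i(\alpha):=\|\theta_i(p_1)+\dots+\theta_i(p_g)\|\in[0,1].
\]
This does not depend on the chosen divisor. Indeed, an effective divisor of degree $g$ that moves is special, and on a hyperelliptic curve the moving part of a special linear system consists of sums of divisors $p+\iota(p)$. Replacing $z_i$ by $-1-z_i$ changes the sign of $\theta_i$, so $\delta_i$ depends only on the root $a_i$. Note also that $\delta_i(\alpha)$ is unchanged if $\Omega$ is enlarged.

The position $(\delta_1(\alpha),\dots,\delta_g(\alpha))$ constrains the field of definition of $\alpha$:

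\begin{lem}\label{lem:position}
Let $H$ be a complete extension of $E$, fix an $E$-embedding of $M$ in an algebraic closure of $H$, and let $\alpha\in J(H)$.
\begin{enumerate}
\item\label{pos1} We have $\delta_{\sigma(i)}(\alpha)=\delta_i(\alpha)$ for every $\sigma\in\Gal(HM/H)$.
\item\label{pos2} If $0<\delta_i(\alpha)<1$, then $z_i\in H(a_i)$.
\item\label{pos3} If $\delta_i(\alpha)>0$ and $H/E$ is finite, then $u_i$ is a norm from $H(z_i)$ to $H(a_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement \eqref{pos1} holds because automorphisms of the algebraic closure of $H$ over $H$ preserve the valuation. For the other two we may replace $H$ by $H(a_i)$, and assume that $H':=H(z_i)$ is a quadratic extension of $H$.

Since $C$ has a rational point, $\alpha=[D-g\infty]$ for an effective divisor $D$ defined over $H$. Let $\Spec\Lambda$ be the part of $D$ lying in $B_i$, and let $\ell:=\dim_H\Lambda$. The element $x-a_i\in\Lambda$ is topologically nilpotent. Hence $\zeta_i$ and $\zeta_i'$ define elements of $\Lambda\otimes_HH'$, and these are exchanged by $\Gal(H'/H)$. Let $\xi\in H'$ be the norm of $\zeta_i$, so that $\delta_i(\alpha)=\|v(\xi)\|$. By \eqref{eq:zeta},
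\begin{equation}\label{eq:normxi}
\Nm_{H'/H}(\xi)=\Nm_{\Lambda/H}\bigl(t^2U(x)\bigr)=t^{2\ell}\,u_i^{\ell}\,\varepsilon,\qquad v(\varepsilon-1)>0 .
\end{equation}
Taking valuations gives $v(\xi)=\ell$. Thus $\delta_i(\alpha)$ is $0$ if $\ell$ is even and $1$ if $\ell$ is odd, which proves \eqref{pos2}.

In the situation of \eqref{pos3} the integer $\ell$ is odd, so $t^{2\ell}u_i^{\ell-1}$ is a square in $H$, and hence a norm. The extension $H'/H$ is unramified, so $\varepsilon$ is a norm as well. We conclude by \eqref{eq:normxi}.
\end{proof}

\subsection{Walls and chambers}
For a non-empty subset $I\subset\{1,\dots,g\}$ we define the median
\[
\mu_I(\alpha):=\text{the $\lceil|I|/2\rceil$-th largest of the numbers $\delta_i(\alpha)$, $i\in I$,}
\]
the numbers being listed with repetitions. Let $F$ be a complete extension of $E$, with a fixed compositum $FM$. We say that $F$ is \emph{full for $I$} if $\Gal(FM/F)\subset W$ preserves $I$ and maps onto $W_I:=\{\pm1\}^I\rtimes S_I$.

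In this case $\mu_I$ is a well-defined function on $J_F^\an$, by Lemma \ref{lem:position}\eqref{pos1}. Its composition with $(C^g)^\an_{FM}\to J_F^\an$ is continuous, and the latter is a quotient map by \S\ref{sec:berk}(a). Therefore $\mu_I$ is continuous.

We will use repeatedly the elementary inequality
\begin{equation}\label{eq:binom}
\binom sc\ge2^c\qquad\text{for }0\le c\le s/2,
\end{equation}
obtained by choosing one element from each of $c$ disjoint pairs. The following estimate is the heart of the argument.

\begin{prop}\label{prop:wall}
Assume that $F$ is full for $I$. If $H/F$ is a finite extension and $\alpha\in J(H)$ satisfies $\mu_I(\alpha)=\frac12$, then $[H:F]\ge2^{|I|}$.
\end{prop}

\begin{proof}
Put $s:=|I|$, and split $I$ into three parts of sizes $r_-,r_0,r_+$, according to whether $\delta_i(\alpha)$ is smaller than, equal to, or larger than $\frac12$. The hypothesis on the median means that
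\begin{equation}\label{eq:rect}
0\le r_-\le\lfloor s/2\rfloor,\qquad0\le r_+\le\lceil s/2\rceil-1 .
\end{equation}
Let $\Delta$ be the image of $\Gal(HM/H)$ in $W_I$; its index is at most $[H:F]$. By Lemma \ref{lem:position}\eqref{pos1}, the image of $\Delta$ in $S_I$ preserves the three parts. By Lemma \ref{lem:position}\eqref{pos2}, an element of $\Delta\cap\{\pm1\}^I$ has trivial $i$-th sign whenever $\delta_i(\alpha)=\frac12$. Hence $|\Delta|\le r_-!\,r_0!\,r_+!\,2^{s-r_0}$, and
\[
[H:F]\ \ge\ N(r_-,r_+):=\frac{2^{r_0}\,s!}{r_-!\,r_0!\,r_+!},\qquad\text{where }r_0=s-r_--r_+ .
\]

The ratio $N(r_-+1,r_+)/N(r_-,r_+)=r_0/(2r_-+2)$ decreases as $r_-$ grows. So $N$ is log-concave in $r_-$, and by symmetry in $r_+$. Consequently its minimum on the rectangle \eqref{eq:rect} is attained at a corner. At three of the corners one variable vanishes and the other is some $c\le s/2$, so $N=2^{s-c}\binom sc\ge2^s$ by \eqref{eq:binom}. At the fourth corner $r_0=1$ and
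\[
N=2s\binom{s-1}{\lfloor s/2\rfloor}\ge2\cdot2^{s-1},
\]
because $\binom{s-1}{\lfloor s/2\rfloor}$ is the largest of $s$ binomial coefficients with sum $2^{s-1}$.
\end{proof}

It follows that a small subscheme moving in a rational family cannot cross a wall $\mu_I=\frac12$:

\begin{prop}\label{prop:chamber}
Let $F=\kappa'(\!(t)\!)$, where $\kappa'$ is an extension of $\kappa$, and assume that $F$ is full for each of $I_1,\dots,I_r$. Let $\mathcal U\subset J_F^\an$ be a \emph{chamber}, that is, a subset defined by imposing, for each $l$, one of the two inequalities $\mu_{I_l}<\frac12$ and $\mu_{I_l}>\frac12$.

Suppose that $d<2^{|I_l|}$ for all $l$, and that $\Gamma,\Gamma'\in\Hilb^d(J\times\bP^m)(F)$ are $R$-equivalent. Then the image of $\Gamma$ in $J_F$ meets $\mathcal U$ if and only if the image of $\Gamma'$ does.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ and $\Gamma'$ are the fibers over $0$ and $\infty$ of a subscheme $Z\subset(\bP^1\times J\times\bP^m)_F$ which is finite and flat of degree $d$ over $\bP^1_F$. Let $T\subset Z^\an$ be the preimage of the segment $\Sigma$, and let $\pi\colon T\to J_F^\an$ be the projection.

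Let $y\in\Sigma$. By Hensel's lemma, the Galois group of $Q(z^2+z)$ over $\cH(y)$ is its Galois group over the residue field of $\cH(y)$. By \S\ref{sec:berk}(c), this is its Galois group over $\kappa'$. Thus $\cH(y)$ is full for each $I_l$. A point $z\in T$ over $y$ satisfies $[\cH(z):\cH(y)]\le d<2^{|I_l|}$, so Proposition \ref{prop:wall} gives $\mu_{I_l}(\pi(z))\ne\frac12$ for all $l$.

Since the functions $\mu_{I_l}\circ\pi$ are continuous and omit the value $\frac12$, the set $\pi^{-1}(\mathcal U)$ is open and closed in $T$. By \S\ref{sec:berk}(b), its image in $\Sigma$ is open and closed. As $\Sigma$ is connected, this image contains $0$ if and only if it contains $\infty$.
\end{proof}

\subsection{Generic coefficients}\label{sec:generic}
We now fix a field $k$, take the $2g$ free coefficients of $Q$ and $U$ to be independent variables, and let $\kappa$ be the field that they generate over $k$. Then $\Gal(M/E)=W$, and
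\[
\kappa_1:=\kappa(a_1,\dots,a_g)=k(a_1,\dots,a_g,u_1,\dots,u_g)
\]
is purely transcendental over $k$ in the $2g$ displayed generators. We abbreviate $\mu:=\mu_{\{1,\dots,g\}}$. In this situation, all closed points of small degree lie on the same side of the wall:

\begin{lem}\label{lem:far}
If $H/E$ is finite and $\alpha\in J(H)$ satisfies $\mu(\alpha)>0$, then $[H:E]\ge2^g$.
\end{lem}

\begin{proof}
The set $S:=\{i:\delta_i(\alpha)>0\}$ has cardinality $s\ge g/2$. Let $A_i$ be the quaternion algebra over $\kappa_1$ generated by $\kappa_1(z_i)$ and an element $w_i$, subject to
\[
w_i^2=u_i,\qquad w_iz_i=(-1-z_i)\,w_i .
\]
We claim that $A:=\bigotimes_{i\in S}A_i$ is a division algebra. Consider the field generated over $k$ by all the $a_i$, the $z_i$ with $i\in S$, and the $u_i$ with $i\notin S$. Over it, form the skew polynomial ring in commuting variables $w_i$ ($i\in S$), where $w_i$ acts by the $i$-th sign change. This ring is a domain, and $A$ is obtained from it by inverting central elements. So $A$ is a finite-dimensional domain over $\kappa_1$, which proves the claim. Consequently $A(\!(t)\!)$ is a central division algebra of degree $2^s$ over $E_1:=\kappa_1(\!(t)\!)$.

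By Lemma \ref{lem:position}\eqref{pos3}, the field $H_1:=HE_1$ splits $A_i$ for every $i\in S$. Hence $[H_1:E_1]\ge2^s$. By Lemma \ref{lem:position}\eqref{pos1}, the group $\Gal(H_1/H)\subset S_g$ preserves $S$, so $[H_1:H]\le s!\,(g-s)!$. Therefore
\[
[H:E]=\frac{[H_1:E_1]\cdot g!}{[H_1:H]}\ge2^s\binom g{g-s}\ge2^g,
\]
where the last step is \eqref{eq:binom}.
\end{proof}

\begin{thm}\label{thm:local}
For generic $Q$ and $U$, the Jacobian $J$ of the curve \eqref{eq:curve} over $E$ satisfies $\rho(J)\ge2^g$.
\end{thm}

\begin{proof}
Let $V$ be a polynomial of degree $<g$ with indeterminate coefficients, and let $\kappa'$ be the field generated over $k$ by the coefficients of $Q$ and $V$. The elements $V(a_i)^2$ are algebraically independent over $k(a_1,\dots,a_g)$. We can therefore embed $\kappa$ in $\kappa'$ by fixing $Q$ and sending $U$ to the remainder of $V^2$ modulo $Q$. The Galois group of $Q(z^2+z)$ over $\kappa'$ is still $W$, so $F:=\kappa'(\!(t)\!)$ is full for $\{1,\dots,g\}$.

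The points $p_i:=(a_i,tV(a_i))$ lie on $C$. Their sum is cut out by $Q(x)=y-tV(x)=0$, so it is defined over $F$. We have $\theta_i(p_i)=1$, and $\theta_i(p_j)=0$ for $j\ne i$. Thus the point
\[
\alpha:=[p_1+\dots+p_g-g\infty]\in J(F)
\]
has $\mu(\alpha)=1$, and lies in the chamber $\mathcal U:=\{\mu>\frac12\}$.

Now let $\Gamma_0\subset J\times\bP^m$ be any finite $E$-subscheme of degree $d<2^g$. By Lemma \ref{lem:far}, $\mu$ vanishes at every geometric point of its image in $J$, so the image of $(\Gamma_0)_F$ does not meet $\mathcal U$. By Proposition \ref{prop:chamber}, the same holds for every subscheme $R$-equivalent to $(\Gamma_0)_F$. Hence $\Gamma_0$ does not reach $\alpha$.
\end{proof}

\section{Application to the degree of irrationality of generic Jacobians}

From now on, $C_0$ denotes the curve of Theorem \ref{thm:local}, defined over the field $E\supset k$ of \S\ref{sec:generic}.

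\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:upper} we have $\sirr(JC)\le\irr(JC)\le2^g$. It remains to prove that $[L:K]\cdot\sirr(JC_L)\ge2^g$ for every finite extension $L/K$.

The curve $C_0$ is smooth and has a rational point over the complete field $E$, so it has infinitely many. We mark $n$ of them, and consider the universal deformation of this pointed curve over
\[
\cO=E[\![s_1,\dots,s_{3g-3+n}]\!].
\]
The classifying morphism from $\Spec\cO$ to the stack $\cM_{g,n}$ over $k$ is flat, hence dominant. So the fraction field $K'$ of $\cO$ contains $K$, and the generic fiber of the deformation is $C_{K'}$. Let $L'$ be a compositum of $L$ and $K'$ over $K$. Applying Theorem \ref{thm:local}, and Proposition \ref{prop:spec} to the relative Jacobian, we get
\[
2^g\le\rho(JC_0)\le[L':K']\cdot\sirr(JC_{L'})\le[L:K]\cdot\sirr(JC_L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
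\eqref{B1} After completing the square, $C_0$ has the equation $y^2=(x+\frac14)Q^2+t^2U$, whose right-hand side is monic of degree $2g+1$. We deform it over $E[\![s_1,\dots,s_{2g+1}]\!]$ by adding $s_1x^{2g}+\dots+s_{2g+1}$. The coefficients of the resulting polynomial are algebraically independent over $k$, so the generic fiber is a base change of $C$. Proposition \ref{prop:spec} and Theorem \ref{thm:local} give $\sirr(JC)\ge2^g$, and Proposition \ref{prop:upper} gives $\irr(JC)\le2^g$.

\eqref{B2} We use the notation of Section \ref{sec:nodes} with $\kappa=k$ and $U=1$; by assumption $\Gal(M/E)=W$. Put $h:=\lfloor g/2\rfloor$. By Proposition \ref{prop:spec} (with $\cO=E$) it suffices to show that $\rho(J)\ge2^h$.

Let $I_1:=\{1,\dots,h\}$, let $I_2$ be its complement, and let $F\subset M$ be the fixed field of $W_{I_1}\times W_{I_2}$. Then $F$ has the form $\kappa'(\!(t)\!)$, and it is full for $I_1$ and $I_2$. The class of $\sum_{i\in I_1}(a_i,t)-h\infty$ is a point $\alpha\in J(F)$ with $\delta_i(\alpha)=1$ for $i\in I_1$ and $\delta_i(\alpha)=0$ for $i\in I_2$. Hence $\alpha$ lies in the chamber
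\[
\mathcal U:=\{\mu_{I_1}>\tfrac12>\mu_{I_2}\}.
\]

Suppose that a closed point of $J$, with residue field $H$, has a geometric point $\beta$ in $\mathcal U$. Then the set $S:=\{i:\delta_i(\beta)>\frac12\}$ and its complement both have at least $\lceil h/2\rceil$ elements. By Lemma \ref{lem:position}\eqref{pos1},
\[
[H:E]\ge\binom g{|S|}\ge\binom{2h}{\lceil h/2\rceil}\ge2^h .
\]
For the last inequality, divide $2h$ objects into $\lfloor h/2\rfloor$ blocks of size $4$ and at most one block of size $2$, and choose one object from each block.

Therefore, if $\Gamma_0\subset J\times\bP^m$ is a finite $E$-subscheme of degree $<2^h$, the image of $(\Gamma_0)_F$ does not meet $\mathcal U$. By Proposition \ref{prop:chamber}, $\Gamma_0$ does not reach $\alpha$.
\end{proof}

\section{The case of Prym varieties}

Proposition \ref{prop:spec} applies to any family of abelian varieties having $JC_0$ as a fiber. For Prym varieties we use the standard degeneration in which the double cover is non-trivial only over an elliptic tail.

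\begin{proof}[Proof of Theorem \ref{thmC}]
Take $k=\bC$, and let $C_0$ be the curve of Theorem \ref{thm:local} in genus $g-1$, defined over $E$. Let $\widetilde T\to T$ be an isogeny of degree $2$ between complex elliptic curves, regarded over $E$. Gluing $\infty\in C_0$ to the origin of $T$ gives a stable curve $Y_0$ of genus $g$. Attaching a copy of $C_0$ to $\widetilde T$ at each of the two points of the kernel gives a connected \'etale double cover $\widetilde Y_0\to Y_0$. We mark a smooth rational point of $\widetilde Y_0$, and its image in $Y_0$.

Let $\mathcal Y\to\Spec\cO$ be the universal deformation of the pointed curve $Y_0$, so that $\cO$ is a power series ring over $E$. The \'etale cover and its marked point extend uniquely to a pointed \'etale double cover $\widetilde{\mathcal Y}\to\mathcal Y$. The generic fiber of $\mathcal Y$ is smooth and dominates $\cM_{g,1}$. Since the moduli space of pointed covers is irreducible and finite over $\cM_{g,1}$, the generic fiber of $\widetilde{\mathcal Y}\to\mathcal Y$ is a base change of the generic cover.

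Both families of curves are of compact type, so their relative Jacobians are abelian schemes. The identity component $\mathcal P$ of the kernel of the norm map is then a projective abelian scheme over $\cO$, whose generic fiber is a base change of $P$. On the closed fiber, the norm map
\[
\widetilde T\times JC_0\times JC_0\longrightarrow T\times JC_0
\]
is the product of the given isogeny and the addition map. Hence the closed fiber of $\mathcal P$ is isomorphic to $JC_0$. By Proposition \ref{prop:spec} and Theorem \ref{thm:local}, we conclude that $\sirr(P)\ge\rho(JC_0)\ge2^{g-1}$.
\end{proof}

\end{document}
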